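\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{An Explicit Upper Bound for Diagonal Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that
\[r(k,k)\leq 3.9^k\]
for every $k\geq 1$, with no constant factor and no assumption that $k$ is
large. We also give explicit bounds, again valid for every $k$, with bases
$3.795$ and $3.7$. The improvement on recent work lies in the range of $k$.
The best known bound on $\limsup r(k,k)^{1/k}$ is not improved.
\end{abstract}

\section{Introduction}

For positive integers $k$ and $l$, let $r(k,l)$ be the least $n$ for which
every red/blue colouring of the edges of $K_n$ has a red $K_k$ or a blue
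$K_l$. Erd\H{o}s and Szekeres \cite{ES} showed in 1935 that
\begin{equation}\label{ES}
r(k+1,l+1)\leq\binom{k+l}{k},
\end{equation}
so that $r(k,k)\leq 4^k$ for all $k$.

On the diagonal, Thomason \cite{T} saved a power of $k$ over (\ref{ES}).
Conlon \cite{C} obtained the first superpolynomial saving,
\[r(k+1,k+1)\leq k^{-C\frac{\log k}{\log\log k}}\binom{2k}{k}\]
for some $C>0$, and Sah \cite{S} removed the $\log\log k$. Campos, Griffiths,
Morris and Sahasrabudhe \cite{CGMS} then proved that
$r(k,k)\leq(4-2^{-7})^k$ for all sufficiently large $k$.

The base has since fallen quickly. Gupta, Ndiaye, Norin and Wei \cite{GNNW}
reached $3.7992\ldots$, Lu and Wang \cite{LW} reached $3.69507$, and Kim and
Liu \cite{KL} reached $3.546$ without a computer. The strongest bounds we know
of are the computer-assisted ones of Chen, Fan and Wang \cite{CFW}. The first
version of their paper gave $3.4451$. The second, following a bound of
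$2.9921$ reported by Sukhatankar, gave $2.9710892$, and a later version refines
this.

All of these improvements involve an unspecified constant, error term or
threshold for $k$. Together with (\ref{ES}), the exponential ones imply that
some $c<4$ satisfies $r(k,k)\leq c^k$ for every $k$, but to our knowledge no
such $c$ has been given. The closest explicit result is Corollary 6 of
\cite{GNNW}, which improves on (\ref{ES}) only when $l$ is less than about
$0.7k$. Here we treat the diagonal for all $k$ at once.

\begin{theorem}\label{main}
For every $k\geq1$,
\[r(k,k)\leq 3.9^k.\]
\end{theorem}

We deduce this from the first of the following two estimates.

\begin{theorem}\label{explicit}
For every $k\geq1$,
\[r(k+1,k+1)\leq 1800\,k^{-1/4}\,3.795^k
\qquad\mbox{and}\qquad
r(k+1,k+1)\leq 2\cdot10^{9}\cdot 3.7^k.\]
\end{theorem}

The first is smaller than $\binom{2k}{k}$ once $k\geq180$, by a factor of more
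than $10^7$ at $k=500$. The second is smaller by a factor of more than
$10^{22}$ at $k=1000$.

These theorems fall short of what one would most like, namely a bound on
$\limsup r(k,k)^{1/k}$ below that of \cite{CFW}, and ideally
$r(k,k)\leq2^{k+o(k)}$. We have not been able to prove either. For
sufficiently large $k$ our bounds are weaker than those of \cite{LW},
\cite{KL} and \cite{CFW}.

\section{An Outline of the Proof}

The bound (\ref{ES}) holds because a set of vertices splits into one vertex,
its red neighbours and its blue neighbours. We look for a similar splitting
for a pair of sets $(X,Y)$, following the book method of \cite{CGMS} in the
inductive form given to it in \cite{GNNW}. A vertex $v$ is chosen from $X$. If
it joins the red clique, both sets are cut down to its red neighbours. If it
joins the blue clique, only $X$ is cut down. The gain comes from $Y$: it loses
only about half its vertices at each red step, while the Ramsey number which
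bounds its size eventually falls much faster.

Progress is measured by a quantity $\Psi(X,Y)$ which is at least
$|X||Y|(d-p)^m$ when the red density $d$ between the sets exceeds $p$. Here
$p$ is a little below $1/2$ and $m$ is an integer. This quantity is a maximum
over weightings of the vertices, and is a special case of the potentials
introduced independently in \cite{KL} and in the first version of \cite{CFW}.
The identities satisfied by the optimal weights are taken from those papers,
as is the idea of reweighting $Y$ during a blue step. Our choice of $v$ and
the function $\varphi$ below follow \cite{KL}. We prove everything we need.

In those papers $m$ is sufficiently large, and one shows that one of the two
steps retains a fixed proportion of the potential. We cannot afford this. The
bound (\ref{ES}) gives Theorem \ref{main} only for $k\leq179$, so the new
argument has to take over at $k=180$, and it loses a factor of
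$(1/2-p)^{-m/2}$ at the outset. We therefore keep $m$ as small as $4$ and
prove an exact linear inequality,
\[\Psi(X,Y)\leq A\,\Psi(X_R,Y_R)+B\,\Psi(X_B,Y)+C\,|Y_R|,\]
which holds for sets of every size. It can be solved by summing over lattice
paths, just as the Erd\H{o}s--Szekeres recursion is. Summing over paths,
instead of following a single one, saves a further factor of order $k^{1/4}$,
and this saving is needed for Theorem \ref{main}.

Section 3 describes the optimal weights, Section 4 proves the inequality, and
Section 5 solves it.

\section{The Extremal Weights}

Fix a red/blue colouring of the complete graph on a vertex set $V$, a real
number $0<p<1/2$ and an integer $m\geq2$. Write $m'=m/(m-1)$ and
$t_+=\max(t,0)$. For $x,y\in V$, let $g(x,y)=1-p$ if $xy$ is a red edge and
$g(x,y)=-p$ otherwise. In particular, $g(x,x)=-p$.

\begin{definition}
For $X,Y\subseteq V$, not necessarily disjoint, let
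\[\Psi(X,Y)=\max_h\sum_{x\in X}\Big(\sum_{y\in Y}g(x,y)h(y)\Big)_+^m,\]
where the maximum is over all $h:Y\to[0,\infty)$ with $\sum_y h(y)^{m'}\leq1$.
If either set is empty then $\Psi(X,Y)=0$.
\end{definition}

\begin{notation}
Given $v\in X$, we write $X_R$ and $X_B$ for the sets of red and blue
neighbours of $v$ in $X$, and $Y_R$ for the set of its red neighbours in $Y$.
None of these contains $v$. For a function $W$ on $X\times Y$, we write
$W(X',Y')$ for its sum over $X'\times Y'$.
\end{notation}

The next lemma spreads $\Psi(X,Y)$ over the pairs $(x,y)$, in such a way that
lower bounds for $\Psi$ on subsets can be read off.

\begin{lemma}\label{weights}
Suppose that $\Psi=\Psi(X,Y)>0$. Then there are probability measures $\mu$ on
$X$ and $\nu$ on $Y$, and a function $W:X\times Y\to\mathbb{R}$, with the
following properties.
\begin{enumerate}
\item For each $x\in X$ we have $\sum_yW(x,y)=\mu(x)$, and if $\mu(x)=0$ then
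$W(x,y)=0$ for all $y$.
\item For all $X'\subseteq X$, $Y'\subseteq Y$ and $\lambda:Y'\to[0,\infty)$,
\[\sum_{x\in X'}\sum_{y\in Y'}\lambda(y)W(x,y)\leq
\Big(\frac{\Psi(X',Y')}{\Psi}\Big)^{1/m}
\Big(\mu(X')\sum_{y\in Y'}\lambda(y)^{m'}\nu(y)\Big)^{1/m'}.\]
\item For each $y\in Y$ we have $\sum_xW(x,y)=\nu(y)$.
\item There is a vertex $v\in X$ for which $q=\nu(Y_R)$ satisfies
\[q>p\qquad\mbox{and}\qquad
W(\{v\},Y_R)\leq\frac{(1-p)^mq^{m-1}|Y_R|}{\Psi}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ attain the maximum. By homogeneity $\sum_yh(y)^{m'}=1$. Put
\[e(x)=\Big(\sum_{y\in Y}g(x,y)h(y)\Big)_+,\qquad f(x)=e(x)^{m-1},\]
and define
\[\mu(x)=\frac{e(x)^m}{\Psi},\qquad \nu(y)=h(y)^{m'},\qquad
W(x,y)=\frac{f(x)g(x,y)h(y)}{\Psi}.\]
Part 1 is immediate.

For part 2, note that $f(x)^{m'}=\Psi\mu(x)$. By H\"older's inequality the
left-hand side is at most
\[\frac1\Psi\big(\Psi\mu(X')\big)^{1/m'}
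\Big(\sum_{x\in X'}\Big(\sum_{y\in Y'}g(x,y)\lambda(y)h(y)\Big)_+^m\Big)^{1/m}.\]
By the definition of $\Psi(X',Y')$ and homogeneity, the last factor is at most
$\Psi(X',Y')^{1/m}(\sum_{y\in Y'}\lambda(y)^{m'}\nu(y))^{1/m'}$, as required.

For part 3, let $w(y)=\sum_xW(x,y)$. Part 2, with $X'=X$ and $Y'=Y$, says that
\[\Big(\sum_y\lambda(y)^{m'}\nu(y)\Big)^{1/m'}-\sum_y\lambda(y)w(y)\geq0\]
for all $\lambda\geq0$. By part 1, equality holds when $\lambda$ is
identically $1$. The partial derivatives at that point, which are
$\nu(y)-w(y)$, must therefore vanish.

For part 4, observe from part 3 that $\sum_xf(x)g(x,y)>0$ whenever $\nu(y)>0$.
Averaging over $y$ with respect to $\nu$ gives
\[\sum_xf(x)\sum_yg(x,y)\nu(y)>0.\]
Hence some $v\in X$ has $q-p=\sum_yg(v,y)\nu(y)>0$. Let
$H=\sum_{y\in Y_R}h(y)$. Then $e(v)\leq(1-p)H$, so
\[W(\{v\},Y_R)=\frac{e(v)^{m-1}(1-p)H}{\Psi}\leq\frac{(1-p)^mH^m}{\Psi}.\]
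Finally, H\"older's inequality gives $H^m\leq q^{m-1}|Y_R|$.
\end{proof}

\section{The Basic Inequality}

The gain from reweighting $Y$ in a blue step is described by the following
function.

\begin{notation}
For $0<q<1$ and $z\geq0$, let
\[\varphi_q(z)=q(1+z)^m+(1-q)\Big(1-\frac{qz}{1-q}\Big)_+^m.\]
\end{notation}

Thus $\varphi_q(z)=\mathbb{E}\,\psi(Z)$, where $\psi(t)=(1+t)_+^m$ and $Z$ is
the two-valued random variable of mean zero which equals $z$ with probability
$q$. If $p\leq q<1$ then, since $\psi$ is convex,
\[(q-p)\,\psi(z)+(1-q)\,\psi\Big(\frac{-qz}{1-q}\Big)\geq
(1-p)\,\psi\Big(\frac{-pz}{1-p}\Big).\]
Adding $p\,\psi(z)$ to both sides, we obtain
\begin{equation}\label{mono}
\varphi_q(z)\geq\varphi_p(z).
\end{equation}

\begin{definition}
Positive numbers $A$, $B$, $C$ are \emph{admissible} for $p$ and $m$ if there
is an $s\in(0,1]$ such that, with $D=m/(m-(m-1)s)$,
\[A\geq\frac{D}{pms^{m-1}},\qquad C\geq D(1-p)^m,\qquad
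B\varphi_p(z)\geq1+Dz\quad\mbox{for all }z\geq0.\]
\end{definition}

Taking $z=0$ shows that $B\geq1$.

\begin{lemma}\label{basic}
Let $A$, $B$, $C$ be admissible and suppose that $\Psi(X,Y)>0$. Then there is
a vertex $v\in X$ such that
\[\Psi(X,Y)\leq A\,\Psi(X_R,Y_R)+B\,\Psi(X_B,Y)+C\,|Y_R|.\]
\end{lemma}

\begin{proof}
Take $\mu$, $\nu$, $W$, $v$ and $q$ from Lemma \ref{weights}, and write
$\Psi=\Psi(X,Y)$. Set
\[b=\mu(X_B),\qquad t=W(X_B,Y_R),\qquad\eta=W(\{v\},Y_R),\]
\[\rho_R=\frac{\Psi(X_R,Y_R)}{\Psi},\qquad\rho_B=\frac{\Psi(X_B,Y)}{\Psi}.\]

We begin with the red step. Since $X$ is the disjoint union of $X_R$, $X_B$
and $\{v\}$, part 3 of Lemma \ref{weights} gives $W(X_R,Y_R)=q-t-\eta$. Apply
part 2 to $(X_R,Y_R)$ with $\lambda=1$, and use $\mu(X_R)\leq1-b$. By the
weighted arithmetic--geometric mean inequality,
\[q-t-\eta\leq\rho_R^{1/m}\big((1-b)q\big)^{1/m'}
\leq\frac{\rho_R}{ms^{m-1}}+\frac{(m-1)s}{m}(1-b)q.\]
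Now $(m-1)s/m=1-1/D$. Multiplying by $D/q$ and rearranging, we get
\begin{equation}\label{red}
1\leq\frac{D}{qms^{m-1}}\,\rho_R+\Big(b+D\Big(\frac tq-b\Big)\Big)
+\frac{D\eta}{q}.
\end{equation}
By part 4, the first term on the right is at most $A\rho_R$, and the last is
at most $D(1-p)^mq^{m-2}|Y_R|/\Psi\leq C|Y_R|/\Psi$. It is therefore enough to
show that
\begin{equation}\label{blue}
b+D\Big(\frac tq-b\Big)\leq B\rho_B.
\end{equation}

If $b=0$ then $t=0$ by part 1, and (\ref{blue}) is trivial. Otherwise define
$z$ by $t=bq(1+z)$, so that the left-hand side of (\ref{blue}) is $b(1+Dz)$.
Part 2, applied to $(X_B,Y)$ with $\lambda=1$, gives
$b\leq\rho_B^{1/m}b^{1/m'}$, that is, $\rho_B\geq b$. As $B\geq1$, this proves
(\ref{blue}) when $z\leq0$.

Suppose that $z>0$. Then $q<1$: if $q=1$, part 2 applied to
$(X_B,Y\setminus Y_R)$ and to $(X\setminus X_B,Y\setminus Y_R)$ shows that both
blocks have sum at most $0$, while their total is $0$ by part 3, so that $t=b$
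and $z=0$. We may therefore write
\[W(X_B,Y\setminus Y_R)=b-t=b(1-q)\Big(1-\frac{qz}{1-q}\Big).\]
Apply part 2 to $(X_B,Y)$ once more, this time with
\[\lambda=(1+z)^{m-1}\ \mbox{ on }Y_R,\qquad
\lambda=\Big(1-\frac{qz}{1-q}\Big)_+^{m-1}\ \mbox{ on }Y\setminus Y_R.\]
The left-hand side is $b\varphi_q(z)$, and
$\sum_y\lambda(y)^{m'}\nu(y)=\varphi_q(z)$. Hence
\[b\varphi_q(z)\leq\rho_B^{1/m}\big(b\varphi_q(z)\big)^{1/m'},\]
which says that $\rho_B\geq b\varphi_q(z)$. By (\ref{mono}) and admissibility,
$B\rho_B\geq bB\varphi_p(z)\geq b(1+Dz)$. This is (\ref{blue}).
\end{proof}

\section{Solving the Inequality}

We first iterate Lemma \ref{basic}.

\begin{lemma}\label{paths}
Let $A$, $B$, $C$ be admissible, let $k\geq1$ and $a,b\geq0$ be integers, and
suppose that the colouring has no blue $K_{k+1}$. If $X\cup Y$ contains no red
$K_{a+1}$ and $X$ contains no blue $K_{b+1}$, then
\[\Psi(X,Y)\leq S(a,b):=C\sum_{i=0}^{a-1}\sum_{j=0}^{b-1}
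\binom{i+j}{i}A^iB^j\binom{a-1-i+k}{k}.\]
\end{lemma}

\begin{proof}
We use induction on $a+b$. If $a=0$ or $b=0$ then $X$ is empty and both sides
vanish. So let $a,b\geq1$. We may assume that $\Psi(X,Y)>0$. Take $v$ from
Lemma \ref{basic}.

The set $X_R\cup Y_R$ has no red $K_a$, so $\Psi(X_R,Y_R)\leq S(a-1,b)$. The
set $X_B$ has no blue $K_b$, so $\Psi(X_B,Y)\leq S(a,b-1)$. The set $Y_R$ has
neither a red $K_a$ nor a blue $K_{k+1}$, so $|Y_R|\leq\binom{a-1+k}{k}$ by
(\ref{ES}). The result follows, because Pascal's rule gives
\[S(a,b)=A\,S(a-1,b)+B\,S(a,b-1)+C\binom{a-1+k}{k}.\qedhere\]
\end{proof}

\begin{notation}
For $0<\rho<1$ and $k\geq1$, let
\[P_k(\rho)=\max_{n\geq0}\binom{n+k-1}{n}\rho^n(1-\rho)^k.\]
The terms sum to $1$ over all $n$, so $P_k(\rho)\leq1$.
\end{notation}

Every admissible triple now gives a bound on the diagonal Ramsey numbers.

\begin{theorem}\label{general}
Let $A$, $B$, $C$ be admissible for $p=1/2-\epsilon$ and $m$. Let
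$0<x<\min(1,1/A)$ and put
\[\Lambda=\frac{B}{x(1-x)(1-Ax)}.\]
Then, for every $k\geq1$,
\[r(k+1,k+1)\leq\epsilon^{-m/2}
\Big(\frac{C\,P_k(Ax)}{AB(1-x)}\Big)^{1/2}\Lambda^{k/2}+\frac{m}{4\epsilon}+1.\]
\end{theorem}

\begin{proof}
Let $N=r(k+1,k+1)-1$, and take a colouring on a set $V$ of $N$ vertices with
no monochromatic $K_{k+1}$. Exchanging the colours if necessary, we may assume
that the average red degree is at least $(N-1)/2$. Taking $h=N^{-1/m'}$ in the
definition of $\Psi$ and using convexity, we find that
\[\Psi(V,V)\geq N^{2}\Big(\epsilon-\frac1{2N}\Big)_+^m.\]
By Bernoulli's inequality,
\begin{equation}\label{lower}
\Psi(V,V)^{1/2}\geq\epsilon^{m/2}\Big(N-\frac{m}{4\epsilon}\Big).
\end{equation}

On the other hand, $\Psi(V,V)\leq S(k,k)$ by Lemma \ref{paths}. To estimate
this, use $B^j\leq B^{k-1}$ and $\sum_{j<k}\binom{i+j}{i}=\binom{i+k}{i+1}$,
and put $n=i+1$. This gives
\[S(k,k)\leq\frac{CB^{k-1}}{A}\,x^{-k}\sum_{n=1}^{k}
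\binom{n+k-1}{n}(Ax)^n\cdot\binom{2k-n}{k}x^{k-n}.\]
In each summand the first factor is at most $P_k(Ax)(1-Ax)^{-k}$. The second
factors sum to at most $\sum_{u\geq0}\binom{u+k}{k}x^u=(1-x)^{-k-1}$. Therefore
\[\Psi(V,V)\leq\frac{C\,P_k(Ax)}{AB(1-x)}\,\Lambda^k,\]
and comparison with (\ref{lower}) completes the proof.
\end{proof}

It remains to choose the parameters. We use the standard consequence of
Stirling's formula that, for integers $n,j\geq1$ and $0<\rho<1$,
\begin{equation}\label{stirling}
\binom{n+j}{n}\rho^n(1-\rho)^j\leq
\sqrt{\frac1{2\pi}\Big(\frac1n+\frac1j\Big)}.
\end{equation}
In particular $\binom{2k}{k}\leq4^k/\sqrt{\pi k}$. We also use the fact that,
for $p<1/2$, the variable $Z$ which defines $\varphi_p(z)$ has all its moments
non-negative, with $\mathbb{E}Z^2=pz^2/(1-p)$. Indeed, its $j$th moment is
$pz^j\big(1-(-p/(1-p))^{j-1}\big)$.

\begin{proof}[Proof of Theorem \ref{explicit}]
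For the first bound, take
\[m=4,\quad p=0.49,\quad s=\tfrac89,\quad D=3,\quad
A=2.18,\quad B=1.299,\quad C=0.203.\]
Then $D/(pms^3)=2187/1003.52<2.18$ and $D(1-p)^4=0.20295\ldots<0.203$.

We check the condition on $B$. For $0\leq z\leq1$ we have $1+Z>0$, and
$\mathbb{E}Z^2=49z^2/51$. Since $\mathbb{E}Z^4\geq(\mathbb{E}Z^2)^2$,
\[\varphi_p(z)=\mathbb{E}(1+Z)^4\geq1+5.764z^2+0.92z^4\geq0.9985+5.837z^2,\]
where the last step uses $z^4\geq0.08z^2-0.0016$. It follows that
\[B\varphi_p(z)-1-3z\geq0.297-3z+7.58z^2,\]
which is positive because $4\cdot0.297\cdot7.58>9$. For $z\geq1$ we have
$\varphi_p(z)\geq0.49(1+z)^4\geq3.92(1+z)>1+3z$. So the triple is admissible.

Take $x=0.2$, so that $Ax=0.436$. Then
\[\Lambda=\frac{1.299}{0.09024}<14.4<3.795^2,\qquad
\frac{C}{AB(1-x)}=\frac{0.203}{2.265456}<0.09.\]
Suppose that $k\geq140$. Comparing consecutive terms shows that the maximum
defining $P_k(0.436)$ is attained at $n=\lfloor0.436(k-1)/0.564\rfloor$, and
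this is at least $0.773(k-1)-1\geq0.76k$. Applying (\ref{stirling}) with
$j=k-1\geq0.99k$ gives
\[P_k(0.436)\leq0.564\sqrt{\frac{1}{2\pi k}\Big(\frac1{0.76}+\frac1{0.99}\Big)}
<\frac{0.35}{\sqrt k}.\]
Since $\epsilon=0.01$ and $\sqrt{0.09\cdot0.35}<0.1775$, Theorem \ref{general}
yields
\[r(k+1,k+1)\leq1775\,k^{-1/4}\,3.795^k+101\leq1800\,k^{-1/4}\,3.795^k.\]
For $k<140$ the same bound follows from (\ref{ES}), because
$\binom{2k}{k}\leq k^{-1/4}4^k$ and $(4/3.795)^{140}<1600$.

For the second bound, take
\[m=9,\quad p=0.495,\quad s=\tfrac{21}{22},\quad D=6.6,\quad
A=2.15,\quad B=1.248,\quad C=0.0141.\]
Here $s^8>0.6892$, so $D/(pms^8)<2.15$, and $D(1-p)^9=0.014098\ldots<0.0141$.
As $m$ is odd and the moments of $Z$ are non-negative,
\[\varphi_p(z)\geq\mathbb{E}(1+Z)^9\geq1+36\cdot\tfrac{99}{101}z^2
\geq1+35.28z^2\]
for all $z\geq0$. Thus $B\varphi_p(z)-1-6.6z\geq0.248-6.6z+44z^2$, which is
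positive because $4\cdot0.248\cdot44>6.6^2$. This triple is also admissible.
With $x=0.2$ we have
\[\Lambda=\frac{1.248}{0.0912}<3.7^2,\qquad
\Big(\frac{C}{AB(1-x)}\Big)^{1/2}<0.082,\qquad
\epsilon^{-m/2}=200^{9/2}<2.27\cdot10^{10}.\]
Using only $P_k\leq1$, Theorem \ref{general} gives
\[r(k+1,k+1)\leq1.87\cdot10^9\cdot3.7^k+451\leq2\cdot10^9\cdot3.7^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $r(1,1)=1$, we must show that $r(k+1,k+1)\leq3.9^{k+1}$ for all
$k\geq1$. Logarithms below are natural.

For $1\leq k\leq178$ we use $r(k+1,k+1)\leq4^k/\sqrt{\pi k}$. It suffices that
\[k\log(4/3.9)-\tfrac12\log(\pi k)\leq\log3.9=1.3609\ldots.\]
The left-hand side is convex in $k$. It is negative at $k=1$, and at $k=178$
it is less than $4.507-3.163=1.344$. So the inequality holds throughout this
range.

For $k\geq179$ we use the first bound of Theorem \ref{explicit}. It suffices
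that
\[k\log(3.9/3.795)+\tfrac14\log k\geq\log(1800/3.9)=6.134\ldots.\]
The left-hand side increases with $k$, and at $k=179$ it exceeds
$4.885+1.296=6.181$. The theorem follows.
\end{proof}

\end{document}
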